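\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\medskip}

\def\R{\mathbb R}
\def\HH{\mathbb H}
\def\Sol{\mathcal S}
\def\re{\mathop{\mathrm{Re}}}
\def\im{\mathop{\mathrm{Im}}}

\title{The Number of Periodic Caustics of Billiards\\ within $k$ Confocal Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We count the solutions of the Dragovi\'c--Radnovi\'c periodicity condition for the billiard within $k$ confocal quadrics in $\R^d$. When the winding numbers and the types of the caustics are prescribed, the periodic trajectories through any given point have at most $4^{k-1}$ different sets of caustics. If no two caustics are of the same type, this bound holds for all periodic trajectories together. It is attained for every $k$. Without any restriction there are at most $6^{k-1}$ sets of caustics, and there can be $4\cdot5^{k-2}$. The bounds do not depend on the dimension, the period, or the shape of the domain. For $k=1$ they give the known injectivity of the frequency map of an ellipsoid.
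\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Poncelet, the periodicity of a billiard trajectory in an ellipse is a property of its caustic. Cayley wrote down the equation which such a caustic has to satisfy. The theorem of Poncelet was carried over to three dimensions by Darboux, and to arbitrary dimension $d$ in \cite{CCS}. There a trajectory has $d-1$ caustics, all confocal with the boundary.

\smallskip

The corresponding equations for a domain bounded by any number $k$ of confocal quadrics were obtained by Dragovi\'c and Radnovi\'c \cite[Theorem 2]{DR1}. They involve the {\it winding numbers} $n_1,\dots,n_d$, which count the oscillations of the elliptic coordinates during one period. Once these are given, the condition is a system of $d-1$ relations among hyperelliptic integrals for the $d-1$ parameters of the caustics. It decides whether given caustics are periodic, but it does not say how many solutions there are.

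\smallskip

For a single ellipsoid the answer is known. Following the work of Popov and Topalov \cite{PT} and the conjectures of Casas and Ram\'{\i}rez-Ros \cite{CR}, Dragovi\'c and Radnovi\'c proved that the winding numbers and the types of the caustics determine the caustics \cite[Section 5]{DR2}, and extended this to resonant trajectories \cite{DR3}. Their proofs rest on the uniqueness theory of extremal polynomials on several intervals \cite{PS}. For planar domains bounded by several confocal conics, the dependence of the relevant integrals on the caustic was studied by Fr\c{a}czek \cite{Fr}. We do not know of an earlier estimate of the number of solutions for $k\ge2$ in arbitrary dimension.

\smallskip

The purpose of this paper is to count the solutions for all $d$ and $k$. Fix the winding numbers and the types of the caustics. In Theorem \ref{th:main} we prove that {\it at most $4^{k-1}$ solutions have trajectories through a given point}, and that {\it there are at most $4^{k-1}$ solutions altogether if no two caustics are of the same type}. By Theorem \ref{th:sharp}, both statements are sharp for every $k$. Uniqueness survives, with any number of quadrics, when all reflections are from inside.

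\smallskip

Pairs of caustics of the same type produce additional solutions. We show that the total never exceeds $6^{k-1}$. Its exact maximum is $4\cdot5^{k-2}$ among domains with only one quadric reflecting from inside or only one reflecting from outside. In particular, the maxima for $k=1,2,3$ are $1$, $4$, $20$. For $k\ge4$ we leave open the exact value of the unrestricted maximum, which lies between $4\cdot5^{k-2}$ and $6^{k-1}$.

\smallskip

To each solution we attach a Green potential with poles at the parameters of the boundary quadrics. For $k=1$ this is the Green function behind \cite{DR2}, and an analogous quasimomentum for billiards on an ellipsoid was introduced by Abenda and Grinevich \cite{AG}. For $k\ge2$ the potential may change sign, and we show that a solution is determined by a small amount of information about its nodal domains. Counting analytic functions by planar patterns goes back to Eremenko and Gabrielov \cite{EG}. The conformal maps in our examples are relatives of the comb functions \cite{EY}.

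\smallskip

The plan of the paper is the following. In Section \ref{sec:setting} we recall the periodicity condition and translate it into potential theory. In Section \ref{sec:compare} we compare the potentials of two solutions. The upper bounds are derived in Section \ref{sec:count}. Section \ref{sec:examples} contains the examples in which they are attained.

\section{Billiard within $k$ Confocal Quadrics in $\R^d$}\label{sec:setting}

\subsection{The Periodicity Condition}

Let $d\ge2$, $a_1<\dots<a_d$ and $a_0=-\infty$. The confocal family
$$
\mathcal Q_\lambda\ :\ \frac{x_1^2}{a_1-\lambda}+\dots+\frac{x_d^2}{a_d-\lambda}=1
$$
defines elliptic coordinates $\lambda_s\in[a_{s-1},a_s]$, $1\le s\le d$. Our numbering is opposite to that of \cite{DR1}. As in that paper, the billiard domain is
$$
\Omega\ :\ \beta_s'\le\lambda_s\le\beta_s''\quad(1\le s\le d),
$$
where $a_{s-1}\le\beta_s'<\beta_s''\le a_s$ and $\beta_1'>-\infty$.

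\smallskip

Those of the numbers $\beta_s',\beta_s''$ which differ from all $a_i$ will be called {\it walls}. The others correspond to coordinate hyperplanes, and it will not matter whether the particle crosses these or is reflected. A wall $\beta_s'$ is {\it positive} and a wall $\beta_s''$ is {\it negative}. In the terminology of \cite{DR1}, reflections are from inside at positive walls and from outside at negative ones. Let $k_+\ge1$ and $k_-\ge0$ be the numbers of positive and negative walls, and $k=k_++k_-$.

\smallskip

We consider trajectories with $d-1$ distinct non-degenerate caustics $\mathcal Q_{\alpha_j}$, $\alpha_1<\dots<\alpha_{d-1}$. By \cite{Au},
\begin{equation}\label{eq:audin}
\alpha_j\in(a_{j-1},a_j)\cup(a_j,a_{j+1}).
\end{equation}
The {\it type} of $\alpha=(\alpha_1,\dots,\alpha_{d-1})$ is the sequence of signs of $\alpha_j-a_j$. Two caustics are of the same type when $a_j<\alpha_j<\alpha_{j+1}<a_{j+1}$ for some $j$. Put
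$$
\mathcal P(x)=\prod_{i=1}^d(a_i-x)\prod_{j=1}^{d-1}(\alpha_j-x).
$$
For $j<d$, let $E_j$ be the closed interval with endpoints $a_j$ and $\alpha_j$, and let $E_d=[a_d,\infty]$. These are disjoint subsets of the circle $\hat\R=\R\cup\{\infty\}$, and $\mathcal P$ is positive exactly outside their union $E=E(\alpha)$.

\smallskip

The coordinate $\lambda_s$ oscillates between the endpoints of the interval
$$
\Lambda_s=[\gamma_s',\gamma_s'']=\overline{(\beta_s',\beta_s'')\setminus E}.
$$
An increasing sequence $\alpha$ satisfying (\ref{eq:audin}) is {\it admissible} if no $\Lambda_s$ is empty. These are the sequences which belong to trajectories in $\Omega$. Let $y$ be the branch of $\sqrt{\mathcal P}$ in $\mathbb C\setminus E$ which is positive inside $\Lambda_1$. Its sign inside $\Lambda_s$ is $(-1)^{s-1}$.

\smallskip

A trajectory has {\it winding numbers} $n=(n_1,\dots,n_d)$ if its elliptic coordinates have a common period during which $\lambda_s$ makes $n_s$ full oscillations. It then closes in $\R^d$ after one or two such periods. We need the periodicity condition in the integral form in which it is derived in the proof of \cite[Theorem 2]{DR1}.

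\begin{theorem}\label{th:DR} {\rm\cite{DR1}} A trajectory in $\Omega$ with caustic parameters $\alpha$ has winding numbers $n$ if and only if
\begin{equation}\label{eq:closure}
F_\alpha^n(p):=\sum_{s=1}^d n_s\int_{\Lambda_s}\frac{p(x)\,dx}{y}=0
\end{equation}
for all real polynomials $p$ of degree at most $d-2$.
\end{theorem}

Indeed, necessity follows by integrating the Jacobi equations of a line. For sufficiency, follow the trajectory during $n_1$ oscillations of $\lambda_1$. For each $s\ge2$, the excess or deficit of the motion of $\lambda_s$ defines a measure of constant sign on $\Lambda_s$. The sum of these $d-1$ measures annihilates all polynomials of degree at most $d-2$, so they all vanish.

\smallskip

From now on we fix $\Omega$, a type, and a vector $n$ with positive real entries. We denote by $\Sol$ the set of admissible $\alpha$ of this type which satisfy (\ref{eq:closure}).

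\subsection{The Potential of a Solution}

Let $\mu$ be the signed measure with mass $n_s$ at each positive wall $\beta_s'$ and mass $-n_s$ at each negative wall $\beta_s''$. If $L\subset\hat\R$ is a finite union of non-degenerate closed intervals, let $g_L$ be the Green function of $\hat{\mathbb C}\setminus L$, taken to be zero when either argument is in $L$. Put
$$
u_L(z)=\int g_L(z,\beta)\,d\mu(\beta).
$$
Thus $u_L$ vanishes on $L$. At each wall outside $L$ it has a logarithmic pole, where it tends to $+\infty$ or $-\infty$ according to the sign of the wall.

\smallskip

The {\it charge} of a difference $f$ of logarithmic potentials is the measure $\mu+\frac1{2\pi}\Delta f$ on the sphere. Its total mass is always $\mu(\R)$. The {\it potential} of $\alpha\in\Sol$ is $u=u_{E(\alpha)}$. Its charge $\rho$ is the balayage of $\mu$ onto $E$.

\begin{lemma}\label{lem:charges} The numbers $q_j=\rho(E_j)$, $1\le j\le d$, are the same for all $\alpha\in\Sol$. Distinct elements of $\Sol$ have distinct potentials.
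\end{lemma}

\begin{proof} Let $\omega_j$ be the harmonic measure of $E_j$ in $\hat{\mathbb C}\setminus E$, extended continuously to $E$. Then $\rho(E_j)=\int\omega_j\,d\mu$. The holomorphic function $2\,\partial\omega_j/\partial z$ has opposite values on the two sides of $E$. It has at most inverse square root singularities at the endpoints, and it is $O(|z|^{-3/2})$ at infinity. Hence it equals $p_j/y$ with a real polynomial $p_j$ of degree at most $d-2$. Now (\ref{eq:closure}) gives
$$
\sum_{s=1}^d n_s\bigl(\omega_j(\gamma_s')-\omega_j(\gamma_s'')\bigr)=0.
$$
The points $\gamma_s'$ and $\beta_s'$ either coincide or lie in the same $E_i$, and likewise $\gamma_s''$ and $\beta_s''$. So $\gamma$ may be replaced by $\beta$ in this sum. The walls contribute $\rho(E_j)$. The remaining terms do not depend on $\alpha$, since $\omega_j(a_i)=\delta_{ij}$.

\smallskip

If $E(\alpha)\neq E(\tilde\alpha)$ and the potentials coincide, then $u$ vanishes on a real interval near which it is harmonic. Since $u(\bar z)=u(z)$, it vanishes identically. This is impossible, because $u$ has a pole at $\beta_1'$.
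\end{proof}

\section{Comparison of Two Solutions}\label{sec:compare}

In this section $\alpha$ and $\tilde\alpha$ are distinct elements of $\Sol$. Objects belonging to $\tilde\alpha$ carry a tilde, and $K=E\cup\tilde E$. We write $z=x+it$ and denote the upper half-plane by $\HH$. A {\it half-neighbourhood} of a point of $\hat\R$ is the intersection of $\HH$ with a small disc around it.

\begin{definition}{\rm
A point $x\in\R$ is {\it negative} for the pair $\alpha,\tilde\alpha$ in either of two cases:

$1)$ $x$ is a negative wall;

$2)$ $x$ is not a wall, and some connected component of $\{u<0,\ \tilde u<0\}\cap\HH$ contains both a half-neighbourhood of $x$ and a half-neighbourhood of a negative wall.

\noindent {\it Positive} points are defined by reversing all signs.}
\end{definition}

A point need not have a sign. Away from the walls, having a given sign is an open condition.

\subsection{Two Barriers}

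Let $X^+$ and $X^-$ be disjoint relatively open subsets of $K\setminus E_d$, and $X=X^+\cup X^-$. We assume that:
\begin{itemize}
\item $L^\pm=K\setminus X^\pm$ are finite unions of non-degenerate closed intervals;
\item $K\setminus X\subset E\cap\tilde E$;
\item $X^+$ contains no negative points and $X^-$ contains no positive points.
\end{itemize}
At each point of $K$ one of the potentials vanishes. So $\max(u,\tilde u)$ is non-negative on $L^+$, and it is continuous there, since neither potential has a positive pole on $L^+$. Let $\psi^+$ be the sum of $u_{L^+}$ and the harmonic extension of $\max(u,\tilde u)|_{L^+}$ to the sphere. Define $\psi^-$ in the same way from $L^-$ and $\min(u,\tilde u)$.

\begin{lemma}\label{lem:barrier} We have $\psi^-\le\min(u,\tilde u)$ and $\max(u,\tilde u)\le\psi^+$ everywhere.
\end{lemma}

\begin{proof} By symmetry it is enough to consider $\psi^+$. All walls in $X^+$ are positive and all walls in $X^-$ are negative. Therefore $u-\psi^+$ and $\tilde u-\psi^+$ extend to continuous functions from the sphere to $[-\infty,\infty)$. Suppose that the larger of their maxima is $\varepsilon>0$, and that it is attained by $u-\psi^+$ at a point $x$. This function is harmonic outside $E\cup L^+$ and non-positive on $L^+$, so $x\in E\cap X^+$. Thus $\psi^+(x)=-\varepsilon$. In particular $x$ is not a wall, and $\psi^+$ is harmonic near $x$. We shall show that $x$ is negative, which is a contradiction.

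\smallskip

Let $f$ be either $u$ or $\tilde u$. The function $\psi^++\varepsilon-f$ is positive and harmonic in $\HH$. By the Harnack inequality, its value at $x+it$ is at least a positive multiple of $t$ for small $t>0$. On the other hand, $\psi^+$ is even in $t$, so $\psi^+(x+it)+\varepsilon=O(t^2)$. Hence
\begin{equation}\label{eq:hopf}
f(x+it)\le-ct,\qquad c>0.
\end{equation}

There are three possible positions of $x$ with respect to the set $E$ or $\tilde E$ belonging to $f$. If $x$ is outside it, then $f$ is harmonic and even, and (\ref{eq:hopf}) gives $f(x)<0$. If $x$ is an interior point, then $f/t$ extends continuously from $\HH$ to $x$, with a negative value. If $x$ is an endpoint, then
$$
f=\re(c_1\zeta+c_3\zeta^3+\cdots)=\bigl(c_1+O(|\zeta|^2)\bigr)\re\zeta,
$$
where $\zeta=\sqrt{\pm(z-x)}$ has positive real part, and (\ref{eq:hopf}) gives $c_1<0$. In all cases, both potentials are negative in a half-neighbourhood of $x$.

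\smallskip

Since $\psi^+$ is not constant, this half-neighbourhood meets a component $V$ of the subset $\{\psi^+<-\varepsilon\}$ of the sphere. The closure of $V$ is disjoint from $L^+$, where $\psi^+\ge0$. By the minimum principle, $V$ contains a negative wall. Hence $V$ is symmetric in the real axis and $V\cap\HH$ is connected. On $V$ we have $u,\tilde u\le\psi^++\varepsilon<0$. So $x$ is negative.
\end{proof}

Let $\nu^\pm$ be the charge of $\psi^\pm$. It is the balayage onto $L^\pm$ of the charge of $\max(u,\tilde u)$ or $\min(u,\tilde u)$, so it is a finite measure. Define a measure $\nu$ on $K$ by
$$
\nu=0\ \text{ on } X^+,\qquad \nu=\rho+\tilde\rho\ \text{ on } X^-,\qquad \nu=\nu^+\ \text{ on } K\setminus X.
$$

\begin{lemma}\label{lem:flux} On $K\setminus X$ we have $\nu\ge\rho$ and $\nu\ge\tilde\rho$. Moreover,
$$
\nu(K\setminus E_d)<q_1+\dots+q_{d-1}.
$$
\end{lemma}

\begin{proof} We use the following observation. Let $f\ge0$ be a difference of potentials, even in $t$ and harmonic in $\HH$. On a real interval where $f$ vanishes, $\Delta f$ has the density $2\,\partial_tf(x+i0)$, which is positive unless $f\equiv0$. There are no point masses where $f$ is locally bounded.

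\smallskip

Applied to $\psi^+-u$ and $\psi^+-\tilde u$, this proves the first assertion. Since $u\neq\tilde u$, it also gives $\nu(E_d)>q_d$.

\smallskip

Let $\varphi^+$ and $\varphi^-$ be the harmonic extensions from $K$ of $\psi^+-\max(u,\tilde u)$ and $\min(u,\tilde u)-\psi^-$. They are continuous and non-negative, their Laplacians are again finite measures, and $\varphi^\pm$ vanishes on $L^\pm$. Comparing the poles and the values on $K$, we get
$$
\psi^++\psi^--u-\tilde u=\varphi^+-\varphi^-.
$$
We have $\Delta\varphi^+(X^-)\ge0$, because $X^-\subset L^+$. The measure $\Delta\varphi^-$ has total mass zero and is non-negative on $L^-$, so $\Delta\varphi^-(X^-)\le0$. Since $\nu^-(X^-)=0$, it follows that
$$
\nu^+(X^-)\ge(\rho+\tilde\rho)(X^-).
$$
Together with $\nu^+(X^+)=0$, this gives $\nu(K)\le\nu^+(K)=\mu(\R)=q_1+\dots+q_d$. It remains to subtract $\nu(E_d)>q_d$.
\end{proof}

\subsection{Points of Opposite Signs}

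Since $\alpha$ and $\tilde\alpha$ have the same type, one of the intervals $E_j$, $\tilde E_j$ contains the other. Thus a connected component $C\neq E_d$ of $K$ is of one of two kinds.

\smallskip

\noindent{\it Simple component:} $C=E_j\cup\tilde E_j$.

\smallskip

\noindent{\it Double component:} $C=[a_j,a_{j+1}]$. This happens when two caustics are of the same type and the intervals
$$
B=C\setminus E=(\alpha_j,\alpha_{j+1}),\qquad \tilde B=C\setminus\tilde E=(\tilde\alpha_j,\tilde\alpha_{j+1})
$$
are disjoint. Let $M$ be the closed interval between them, possibly a point. Both $B$ and $\tilde B$ meet $(\beta_{j+1}',\beta_{j+1}'')$, so $M$ contains no wall.

\begin{proposition}\label{prop:conflict} For any two distinct elements of $\Sol$, at least one of the following holds.

\smallskip

\noindent{\rm(A)} An interval contained in $E\setminus\tilde E$ or in $\tilde E\setminus E$ contains both a positive and a negative point.

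\smallskip

\noindent{\rm(B$^+$)} In some double component, each of $B$, $\tilde B$ contains a positive point and no negative point, and $M$ contains a negative point.

\smallskip

\noindent{\rm(B$^-$)} The same as {\rm(B$^+$)}, with the signs reversed.

\smallskip

In the cases {\rm(B$^\pm$)}, the closures of $B$ and $\tilde B$ are disjoint.
\end{proposition}

\begin{proof} Suppose that none of the three cases occurs. We shall choose $X^\pm$ in each component $C\ne E_d$ so that $\nu(C)\ge\rho(C)$. Summing over $C$ then contradicts Lemma \ref{lem:flux}. Recall that $\rho(C)=\tilde\rho(C)$ by Lemma \ref{lem:charges}.

\smallskip

Let $C$ be simple, say with $E_j\subset\tilde E_j$. The measure $\rho$ vanishes on $J=\tilde E_j\setminus E_j$. If $J$ has no negative points, put it in $X^+$; then $\nu\ge\rho$ on $C$. Otherwise $J$ has no positive points, and we put it in $X^-$; then $\nu\ge\tilde\rho$ on $C$.

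\smallskip

Let $C$ be double, say with $B$ to the left of $\tilde B$. If $B$ has no negative points and $\tilde B$ has no positive points, put $B$ in $X^+$ and $\tilde B$ in $X^-$. Since $\rho=0$ on $B$ and $\tilde\rho=0$ on $\tilde B$, we get $\nu\ge\rho$ on $C$. If $B$ has no positive points and $\tilde B$ has no negative points, the opposite choice gives $\nu\ge\tilde\rho$ on $C$.

\smallskip

In the remaining case, since (A) fails, both $B$ and $\tilde B$ contain points of one and the same sign, and no points of the other sign. Since (B$^\pm$) fail, the whole interval $T=B\cup M\cup\tilde B$ is free of the other sign. We put it in $X^+$ or $X^-$ accordingly. Note that $C\setminus T=E_j\cup\tilde E_{j+1}$. If $T\subset X^+$, then
$$
\nu(C)\ge\rho(E_j)+\tilde\rho(\tilde E_{j+1})=q_j+q_{j+1}.
$$
If $T\subset X^-$, then
$$
\nu(C)\ge\tilde\rho(E_j\cup T)+\rho(T\cup\tilde E_{j+1})=\tilde\rho(\tilde E_j)+\rho(E_{j+1})=q_j+q_{j+1}.
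$$
This completes the choice.

\smallskip

Finally, if $M$ is a single point and has a sign, then the nearby points of $B$ have the same sign. This is excluded in (B$^\pm$).
\end{proof}

\section{The Number of Caustics with Given Winding Numbers}\label{sec:count}

\subsection{Nodal Domains}

Consider one solution $\alpha\in\Sol$ and its potential $u$. The positive walls cut $\hat\R$ into $k_+$ open arcs, which we call {\it sectors}. They do not depend on $\alpha$. Let $O$ be the open set of those points of the sectors which have a half-neighbourhood where $u<0$. Each connected component of $O$ borders exactly one {\it negative domain}, that is, one connected component of $\{u<0\}\cap\HH$.

\begin{definition}{\rm
An {\it interval of $u$} is either a connected component of $O$, or a one-point set consisting of a negative wall which is not in $O$. An interval is {\it attached} to a negative wall $\beta$ if it contains $\beta$, or if it is a component of $O$ bordering the same negative domain as a component of $O$ which contains $\beta$.}
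\end{definition}

\begin{lemma}\label{lem:forest} A sector contains at most one interval attached to a given negative wall. If every interval $I$ is given a label $\ell(I)$ in an abelian group $G$, then there are maps $\eta$ from the sectors to $G$ and $\xi$ from the negative walls to $G$ such that
\begin{equation}\label{eq:code}
\ell(I)=\eta(S)+\xi(\beta)\quad\text{whenever $I\subset S$ is attached to $\beta$.}
\end{equation}
\end{lemma}

\begin{proof} Form a bipartite multigraph whose vertices are the sectors and the negative domains, and whose edges are the components of $O$. We claim that it has no cycles, not even of length two.

\smallskip

Given a simple cycle, choose a point in each of its edges. Join consecutive points by a segment inside the corresponding sector, or by a simple arc inside the corresponding negative domain. We obtain a Jordan curve bounding a domain $D\subset\HH$. The function $\max(u,0)$ is subharmonic away from the positive walls, and there are none of these on the segments. It vanishes near the arcs, including their endpoints. Restrict it to the union of $\bar D$ and its mirror image, and extend it by zero. The result is subharmonic on the sphere, hence zero. So $u\le0$ in $D$, and then $u<0$ in $D$. Thus each of the segments lies in $O$, although it joins two different components of $O$. This proves the claim, and with it the first assertion.

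\smallskip

In a forest, we can assign elements of $G$ to the vertices one after another so that each edge label is the sum of the elements at its ends. This defines $\eta$. For $\beta\in O$, let $\xi(\beta)$ be the element assigned to the negative domain at $\beta$. For $\beta\notin O$, the only interval attached to $\beta$ is $\{\beta\}$, and we define $\xi(\beta)$ by (\ref{eq:code}).
\end{proof}

\subsection{The Upper Bounds}

\begin{theorem}\label{th:main} Consider the billiard in a domain $\Omega\subset\R^d$ with $k$ walls. Let $\Sol$ be the set of caustic parameters of a given type which satisfy the periodicity condition {\rm(\ref{eq:closure})} with a given vector $n$. Then:

\smallskip

\noindent{\rm(a)} For each point of $\Omega$, at most $4^{k-1}$ elements of $\Sol$ have a trajectory through that point.

\smallskip

\noindent{\rm(b)} If no two caustics are of the same type, then $|\Sol|\le4^{k-1}$.

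\smallskip

\noindent{\rm(c)} In all cases, $|\Sol|\le6^{k-1}$.

\smallskip

\noindent{\rm(d)} If $k_-=0$, then $|\Sol|\le1$.

\smallskip

\noindent{\rm(e)} If $\min(k_+,k_-)=1$, then $|\Sol|\le4\cdot5^{k-2}$.
\end{theorem}

\begin{proof} Each case of Proposition \ref{prop:conflict} requires a negative point, and hence a negative wall. This proves (d).

\smallskip

For $\alpha\in\Sol$, define functions $e:\hat\R\to\mathbb Z_2$ and $c:\hat\R\to\mathbb Z_3$. Both are zero outside $E$. On $E_j$ we put $e=1$, and $c=1$ or $c=2$ according as $j$ is odd or even. For an interval $I$ of $u$, let $l$ and $r$ be its left and right endpoints.

\smallskip

Take distinct $\alpha,\tilde\alpha\in\Sol$. A negative point lies in an interval $I$ of $u$ and in an interval $\tilde I$ of $\tilde u$. These two are in the same sector and are attached to a common wall; we call such a pair {\it matched}. A positive point lies in no interval of either potential. We go through the cases of Proposition \ref{prop:conflict}.

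\smallskip

\noindent{\it Case} (A). Take the matched pair at the negative point. The endpoints of $I$ and $\tilde I$ which face the positive point lie in the closed segment between the two points. This segment is contained in one of $E$, $\tilde E$ and is disjoint from the other. Hence
\begin{equation}\label{eq:A}
\bigl(e(l),e(r)\bigr)\neq\bigl(\tilde e(\tilde l),\tilde e(\tilde r)\bigr).
\end{equation}

\noindent{\it Cases} (B$^\pm$). We may assume that $B$ is to the left of $\tilde B$. Let $x\in B$, $m\in M$ and $x'\in\tilde B$ be the points given by the proposition. In the case (B$^+$), take the matched pair at $m$. Both intervals lie in $[x,x']$, and
\begin{equation}\label{eq:Bplus}
r\in E_{j+1},\qquad \tilde l\in\tilde E_j,\qquad \tilde r\in\tilde E_j\cup\tilde B.
\end{equation}
In the case (B$^-$), take the matched pair at $x$. Its right endpoints lie in $[x,m]$, so $r\in B\cup E_{j+1}$ and $\tilde r\in\tilde E_j$. In both cases,
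\begin{equation}\label{eq:B}
c(r)\neq\tilde c(\tilde r).
\end{equation}

Now label the intervals of each solution by
$$
\ell(I)=\bigl(e(l),c(r)\bigr)\in G=\mathbb Z_2\times\mathbb Z_3,
$$
and choose a pair $(\eta,\xi)$ by Lemma \ref{lem:forest}. Subtracting a constant from $\eta$ and adding it to $\xi$, we make $\eta$ vanish on a fixed sector. There are $|G|^{k_++k_--1}=|G|^{k-1}$ such pairs. If two solutions receive the same pair, then by (\ref{eq:code}) all their matched intervals have equal labels. For distinct solutions this contradicts (\ref{eq:A}) or (\ref{eq:B}), since $c$ determines $e$. This proves (c).

\smallskip

The cases (B$^\pm$) cannot occur under the assumption of (b). Nor can they occur for two solutions with trajectories through one point, because the coordinate $\lambda_{j+1}$ of that point lies in the closures of both $B$ and $\tilde B$. So the same argument, with the labels $\bigl(e(l),e(r)\bigr)\in\mathbb Z_2\times\mathbb Z_2$, proves (a) and (b).

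\smallskip

To prove (e), suppose first that there is a single negative wall $\beta$. Then (B$^-$) is impossible. Indeed, $[x,x']$ would contain no positive wall, so $x$ and $x'$ would lie in two different intervals of $u$ in one sector, both attached to $\beta$.

\smallskip

For each sector, record the pair $\bigl(e(l),e(r)\bigr)$ of its interval attached to $\beta$, or $(0,0)$ if there is none. If this pair is $(1,1)$ and the sector does not contain $\beta$, record also $c(r)\in\{1,2\}$. There are $4\cdot5^{k-2}$ possible records. In the case (A) the records of the two solutions differ, by (\ref{eq:A}). In the case (B$^+$) we have $\beta\notin[x,x']$, so $I$ does not contain $\beta$. By the first assertion of Lemma \ref{lem:forest}, neither does its sector. If the pairs recorded for $I$ and $\tilde I$ coincide, then both are $(1,1)$ by (\ref{eq:Bplus}), and the records differ by (\ref{eq:B}). So distinct solutions have distinct records.

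\smallskip

If there is a single positive wall, we apply this argument to $-\mu$ and $-u$. Proposition \ref{prop:conflict} is symmetric in the two signs, and Lemma \ref{lem:forest} holds for $-u$ with the same proof.
\end{proof}

For every admissible $\alpha$, the equations (\ref{eq:closure}) determine $n$ up to a factor, and $n$ can be taken positive. This is because a non-zero measure annihilating all polynomials of degree at most $d-2$ changes sign at least $d-1$ times. The map $\alpha\mapsto(n_1:\dots:n_d)$ is the {\it frequency map} of $\Omega$.

\begin{corollary} On the caustics of each type, the frequency map takes every value at most $6^{k-1}$ times. It is injective if all reflections are from inside. It is a local diffeomorphism on an open dense set, and the parameters of periodic caustics are dense among the admissible ones.
\end{corollary}

\begin{proof} Theorem \ref{th:main} holds for real $n$, which gives the first two assertions. The map is analytic where no $\alpha_j$ is a wall. Since its fibres are finite, its Jacobian cannot vanish on an open set. Hence the preimage of the rational points is dense.
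\end{proof}

\section{Domains with Many Periodic Caustics}\label{sec:examples}

We first construct a highly degenerate solution of (\ref{eq:closure}) by a conformal map, and then split it into many solutions.

\subsection{A Contour Formula}

Let $\alpha^0$ be a limit of admissible sequences of one type. We allow coincidences $\alpha_j^0=\alpha_{j+1}^0$, but we require every $\alpha_j^0$ to lie in one of the open intervals $(\beta_s',\beta_s'')$. Let $h$ be the function equal to $n_s$ on $(\beta_s',\beta_s'')$ and to zero elsewhere. Suppose that $\Phi$ is holomorphic in $\HH$, is continuous up to $\hat\R$ except for logarithmic singularities at the walls, and satisfies
\begin{equation}\label{eq:model}
\re\Phi=0\ \text{ on } E(\alpha^0),\qquad \im\Phi=h\ \text{ on }\R\setminus E(\alpha^0),\qquad\Phi(\infty)=0.
\end{equation}

\begin{lemma}\label{lem:contour} For admissible $\alpha$ close to $\alpha^0$,
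$$
F^n_\alpha(p)=\sum_b\frac1{2i}\oint_b\frac{\Phi(z)-ih(b)}{y}\,p(z)\,dz.
$$
Here $b$ runs over the distinct values of $\alpha_j^0$, the integrals are taken over small fixed circles around these points, and the integrands are continued to the lower half-plane by symmetry.
\end{lemma}

\begin{proof} By reflection, $\Phi=O(|z|^{-1/2})$ at infinity. So $\Phi p/y=O(|z|^{-2})$, and the integral of this function along the upper side of $\R$ is zero. Therefore
$$
F_\alpha^n(p)=\int_\R h\,\re\frac py\,dx=-\int_\R\im\frac{(\Phi-ih)\,p}y\,dx.
$$
By (\ref{eq:model}), the function $(\Phi-ih)/y$ is real on $\R$ outside the symmetric difference of $E(\alpha)$ and $E(\alpha^0)$. That set lies inside the circles. Contracting the circles onto the real axis gives the formula.
\end{proof}

As $\alpha\to\alpha^0$, the $d$ functionals $p\mapsto\int_{\Lambda_s}p\,dx/y$ have limits. If $\Lambda_s$ shrinks to a point $b$, the limit is a non-zero multiple of $p(b)$. A polynomial annihilated by all these limits has $d$ zeros, so it vanishes. Consequently:

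\smallskip

\noindent$(*)$ {\it every linear functional on the polynomials of degree at most $d-2$ is the limit of $F_\alpha^{n'}$ for some $n'\in\R^d$.}

\subsection{Two Examples}

Let $k\ge2$ and $d=2k-1$. In both examples we use the half-strips
$$
\Pi_0=\{\re w>0,\ 0<\im w<n_1\},\qquad \Pi_m=\{\re w<0,\ 0<\im w<n_{2m}\},
$$
where $1\le m\le k-1$, regarded as lying on separate sheets. The domain will be
\begin{equation}\label{eq:domain}
\Omega\ :\ \lambda_1\ge\beta_0,\qquad\lambda_{2m}\le\beta_m\quad(1\le m\le k-1),
\end{equation}
so that $k_+=1$ and $k_-=k-1$.

\begin{example}\label{ex:four}{\rm
Take $n_1>n_2>\dots>n_d>0$. For each $m$, glue $\Pi_m$ to $\Pi_0$ along the segment from $in_{2m+1}$ to $in_{2m}$, and slit $\Pi_0$ from $in_{2m+1}$ to $1+in_{2m+1}$. We get a simply connected polygon. Let $\Phi$ map $\HH$ conformally onto it, sending $\infty$ to the corner $0$ of $\Pi_0$.

\smallskip

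We follow the boundary from that corner and name the preimages in brackets. The boundary runs to the infinite end of $\Pi_0$ $[\beta_0]$, returns to $in_1$ $[a_1]$, and descends to $in_2$ $[\alpha_1^0]$. It runs to the infinite end of $\Pi_1$ $[\beta_1]$, returns to the corner $0$ of $\Pi_1$ $[a_2]$, and ascends to $in_3$ $[\alpha_2^0]$. It goes around the slit back to $in_3$ $[a_3]$, descends to $in_4$ $[\alpha_3^0]$, and so on. After the last slit $[a_d]$ it descends to $0$.

\smallskip

Thus (\ref{eq:model}) holds for the domain (\ref{eq:domain}). We have $a_j<\alpha_j^0<a_{j+1}$ for all $j$, so no two caustics are of the same type.

\smallskip

The interior angle at the image of each $b=\alpha_j^0$ is $3\pi/2$. With $v_j=\alpha_j-b$, we therefore have
$$
\frac{\Phi-ih(b)}y=U(z)\,(z-b)\Bigl(1-\frac{v_j}{z-b}\Bigr)^{-1/2}
$$
on the circle around $b$. Here $U$ is holomorphic in the disc, real on the real axis, continuous in $\alpha$, and $U(b)\ne0$. By the binomial expansion, the contribution of $b$ in Lemma \ref{lem:contour} is
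\begin{equation}\label{eq:fold}
\tfrac{3\pi}8\,U(b)\,p(b)\,v_j^2+O(|v_j|^3).
\end{equation}

Let $p_j$ be the Lagrange polynomials with $p_j(\alpha_i^0)=\delta_{ij}$, and put $v_j=\delta^2\theta_j$ with a small $\delta>0$. Then $\delta^{-4}F_\alpha^n(p_j)\to\kappa_j\theta_j^2$ as $\delta\to0$, where $\kappa_j\neq0$. By $(*)$, we can choose $n'$ so that
$$
\delta^{-4}F_\alpha^{\,n+\delta^4n'}(p_j)\longrightarrow\kappa_j(\theta_j^2-1),\qquad1\le j\le d-1,
$$
locally uniformly in $\theta$.

\smallskip

The limit has $2^{d-1}=4^{k-1}$ non-degenerate zeros. By degree theory, they persist under small continuous perturbations. So we may fix a small $\delta$, and then replace $n+\delta^4n'$ by a nearby rational vector. Clearing denominators, we obtain winding numbers with $4^{k-1}$ solutions. All of them are close to $\alpha^0$. Hence they all have trajectories through a point whose coordinates $\lambda_s$ are the midpoints of the intervals $\Lambda_s$ of $\alpha^0$.}
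\end{example}

\begin{example}\label{ex:five}{\rm
Take $n_1>n_2>n_3>n_5>\dots>n_d>0$, and $n_{2m}>n_{2m-1}$ for $m\ge2$. Glue $\Pi_1$ as before. For $m\ge2$, glue $\Pi_m$ to $\Pi_0$ along the segment from $in_{2m+1}$ to $in_{2m-1}$. Make only the last slit, at the height $n_d$.

\smallskip

The points $\alpha_1^0$ and $\alpha_{d-1}^0$ still correspond to angles $3\pi/2$. For $1\le m\le k-2$, the boundary now ascends from the corner $0$ of $\Pi_m$ $[a_{2m}]$ to the corner $in_{2m+2}$ of $\Pi_{m+1}$ $[a_{2m+1}]$. On the way it passes through $in_{2m+1}$ $[b_m]$, where the interior angle is $3\pi$. So (\ref{eq:model}) holds with $\alpha_{2m}^0=\alpha_{2m+1}^0=b_m$. Near $b_m$ we have
$$
\Phi=in_{2m+1}+iC_mw_m^3,
$$
where $C_m>0$ and $w_m$ is a real local coordinate with $w_m(b_m)=0$, $w_m'(b_m)=1$.

\smallskip

First we split these triple zeros. Let $\chi_m$ be a smooth real function with small support, equal to $1$ near $b_m$, and put
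$$
\hat\Phi=\Phi-i\delta^2\sum_mC_m\chi_mw_m.
$$
This function satisfies (\ref{eq:model}). Its Beltrami coefficient is $O(\delta^2)$ and is supported where some $\chi_m$ is not locally constant. Extend the coefficient by symmetry. By the measurable Riemann mapping theorem \cite{Ah}, there are quasiconformal maps $f_\delta$ of the sphere, preserving $\HH$ and $\infty$ and tending to the identity, such that $\Phi_\delta=\hat\Phi\circ f_\delta^{-1}$ is holomorphic.

\smallskip

We move all the points $a_i$, $\beta_m$, $\alpha_j^0$ by $f_\delta$, keeping their names, and use $\Phi_\delta$ in Lemma \ref{lem:contour}. The maps $f_\delta$ are conformal in fixed neighbourhoods of the $\alpha_j^0$. So (\ref{eq:fold}) remains valid for $j=1$ and $j=d-1$, uniformly in $\delta$. Near $b_m$, the function $\Phi_\delta-in_{2m+1}$ has the three zeros $b_m$ and $b_m\pm\delta+o(\delta)$.

\smallskip

Put $v_j=\delta^2\theta_j$ for $j=1,d-1$, and
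$$
\alpha_{2m}=b_m+\delta(\sigma_m-2\tau_m),\qquad\alpha_{2m+1}=b_m+\delta(\sigma_m+2\tau_m),\qquad\tau_m>0.
$$
We drop the index $m$. Contracting the circle around $b$ onto $[\alpha_{2m},\alpha_{2m+1}]$, we find that its contribution is
$$
\delta^3\int_0^\pi\bigl(A(\zeta^3-\zeta)+o(1)\bigr)\,p(b+\delta\zeta)\,d\phi,\qquad\zeta=\sigma+2\tau\cos\phi,
$$
with a constant $A\neq0$. The mean values of $\zeta^3-\zeta$ and $\zeta(\zeta^3-\zeta)$ over $\phi$ are $R_1$ and $\sigma R_1+2R_2$, where
$$
R_1=\sigma(\sigma^2+6\tau^2-1),\qquad R_2=\tau^2(3\sigma^2+3\tau^2-1).
$$

Let $p$ run over the Hermite interpolation basis for the simple nodes $\alpha_1^0,\alpha_{d-1}^0$ and the double nodes $b_m$. For each such $p$, all nodes but its own contribute $O(\delta^5)$. Up to non-zero factors, the leading terms of $F^n_\alpha(p)$ are therefore $\delta^4\theta_j^2$ for a simple node, and $\delta^3R_1$, $\delta^4(\sigma R_1+2R_2)$ for a double one. By $(*)$, we can replace $n$ by $n+\delta^4n'$ so that the rescaled equations tend to a system equivalent to
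$$
\theta_1^2=\theta_{d-1}^2=1,\qquad R_1(\sigma_m,\tau_m)=0,\quad R_2(\sigma_m,\tau_m)=\tfrac1{20}\quad(1\le m\le k-2).
$$

For each $m$ there are five solutions with $\tau>0$. One has $\sigma=0$ and $3\tau^4-\tau^2=\frac1{20}$. The others have $\sigma^2=1-6\tau^2$ and $\tau^2(2-15\tau^2)=\frac1{20}$, that is,
$$
(\sigma^2,\tau^2)=\bigl(\tfrac25,\tfrac1{10}\bigr)\qquad\text{or}\qquad(\sigma^2,\tau^2)=\bigl(\tfrac45,\tfrac1{30}\bigr).
$$
At each of them only one factor of $R_1$ vanishes and the root $\tau$ is simple, so they are non-degenerate. As in Example \ref{ex:four}, we obtain a domain and integer winding numbers with $4\cdot5^{k-2}$ solutions of one type.}
\end{example}

Together with Theorems \ref{th:DR} and \ref{th:main}, the two examples prove the following.

\begin{theorem}\label{th:sharp} For every $k\ge2$, each of the bounds {\rm(a)}, {\rm(b)} and {\rm(e)} of Theorem {\rm\ref{th:main}} is attained by the periodic trajectories of a billiard within $k$ confocal quadrics in $\R^{2k-1}$.
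\end{theorem}

Since $4\cdot5^{k-2}>4^{k-1}$ for $k\ge3$, the assumption on the types in (b) cannot be dropped. We do not know whether the bound in (e) remains true when both $k_+$ and $k_-$ exceed one.

\end{document}
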